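\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\I{\mathbb{I}}
\def\cI{\mathcal{I}}

\title{A Short Proof of the Central Limit Theorem\\ for Vincular Permutation Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hofer proved that the number of occurrences of a fixed vincular pattern in a uniform permutation of size $n$ is asymptotically normal, with error $\mathcal{O}(n^{-1/2})$ in Kolmogorov distance. We give a short proof of this theorem. Its hard part, a lower bound on the variance, is reduced to one counting argument and one use of the Cauchy--Schwarz inequality: we compare the pattern count with a binomial variable that counts increasing runs of small values. The argument is the same for all patterns.
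\end{abstract}

\section{Introduction}
An occurrence of a pattern $\pi$ in a permutation is a subsequence whose entries are ordered like those of $\pi$. In a \emph{vincular} pattern, the entries of $\pi$ are grouped into \emph{blocks}, and each block has to occupy consecutive positions. For instance, the permutation
\begin{align*}
\sigma=3\boldsymbol{516}42
\end{align*}
has three occurrences of the classical pattern $213$, namely $316$, $314$ and $516$. Only the last one is an occurrence of the vincular pattern $\underline{21}3$, in which the underlined entries form a block.

This article is about the number $X$ of occurrences of a fixed vincular pattern, of size at least $2$ and with $j$ blocks, in a uniform permutation of large size $n$. The results closest to our subject are the following.
\begin{itemize}
	\item Asymptotic normality is shown for inversions and descents in \cite{Fulman}, and for all classical patterns in \cite{Bona} and \cite{JNZ}.
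	\item In \cite{Hofer}, L.~Hofer treats all vincular patterns. She proves that the standardized count $\overline{X}$ satisfies
	\begin{align*}
	d_K(\overline{X},Z)\leq Cn^{-1/2},
	\end{align*}
	where $Z$ is standard normal and $d_K$ is the Kolmogorov distance.
	\item In \cite{Janson}, S.~Janson obtains this theorem again from a general theory of constrained $U$-statistics.
	\item A central limit theorem for vincular patterns in conjugacy classes is given in \cite{FerayKammoun}.
\end{itemize}
Our purpose is to give a simpler proof of Hofer's theorem, rate of convergence included.

\bigskip

Both earlier proofs of the rate have two parts, and so has ours. The first is a general normal approximation for sums with a dependency graph, such as the one of \cite{Rinott}; see \cite{CaiShaoZhang} and \cite{Janisch} for recent extensions. It reduces the theorem to the estimate
\begin{align}\label{eq_goal}
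\Var(X)\geq c_0n^{2j-1}\quad\text{for some } c_0>0 \text{ and all large } n.
\end{align}
The second part, where the difficulty lies, is to prove \eqref{eq_goal}. The variance is a sum of covariances of both signs, and cancellation at the leading order must be excluded. This has been approached in three ways.
\begin{itemize}
	\item \emph{A recurrence.} \cite{Hofer} expresses the increment of the variance from $n-1$ to $n$ by an iterated law of total variance and estimates the four resulting terms. Solving the recursive inequality gives the order $n^{2j-3/2}$. A separate proof that the variance is a polynomial in $n$ then improves this to \eqref{eq_goal}.
	\item \emph{A degeneracy criterion.} \cite{Janson} reduces $X$ to a $U$-statistic of an $m$-dependent sequence, adapts Hoeffding's decomposition to that setting, and characterizes the cases in which the limiting variance vanishes (his Theorem 8.4). He then checks that pattern counts are not among them.
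	\item \emph{The leading coefficient.} For classical patterns, it is shown to be positive in \cite{Bona} and in \cite{DimitrovKhare}. The latter article also formulates the inequality needed for vincular patterns, but relies on Hofer's work for its validity.
\end{itemize}

\bigskip

Our proof of \eqref{eq_goal} needs no recurrence, no polynomiality, no theory of $U$-statistics and no formula for the limiting variance. Suppose that $\pi$ begins with a descent. An occurrence is then unlikely to begin inside an increasing run of very small values. Near the left end of the permutation, most of the possible occurrences that meet a long run do begin inside it. Hence such a run, of suitable constant length, lowers the expectation of $X$ by at least $n^{j-1}$. There is room for order $n$ independent runs, and the Cauchy--Schwarz inequality gives a variance of order at least $n\cdot n^{2j-2}$.

The idea of obstructing the beginning of the pattern by a monotone run should be credited to Janson's verification of his criterion. Bounding a variance from below by means of local configurations in disjoint regions is familiar from geometric probability, see \cite{AvramBertsimas}. What we add is Lemma \ref{lemma_run}, which measures the effect of a run directly on $X$, at finite $n$ and for all block structures at once. For the normal approximation we claim nothing new. We include a short proof along standard lines, so that the only result we quote is the textbook bound on the solution of Stein's equation.

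\bigskip

We mention two questions that our argument does not answer.
\begin{itemize}
	\item Our constant $c_0$ is explicit but very small. Patterns whose size grows with $n$ would call for a better one.
	\item In conjugacy classes, \cite{FerayKammoun} settle the positivity of the limiting variance only for classical patterns. Our proof uses independence, and we do not know whether it can be adapted to that model.
\end{itemize}

\bigskip

Section \ref{sec_background} fixes the notation. In Section \ref{sec_CLT}, we state the theorem and deduce it from \eqref{eq_goal}, which is proved in Section \ref{sec_var}.

\section{Background and notation}\label{sec_background}
We write $[n]=\{1,\dots,n\}$, $S_n$ for the set of permutations of $[n]$, and $\I_E$ for the indicator of $E$. The letter $Z$ always stands for a standard normal variable, and $d_K(W,Z)=\sup_{z\in\R}|\P(W\leq z)-\P(Z\leq z)|$.

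\subsection{Vincular patterns}
\begin{definition}
	A \emph{vincular pattern} of size $k$ is a pair $(\pi,A)$ with $\pi\in S_k$ and $A\subseteq[k-1]$. A set $I=\{i_1<\dots<i_k\}\subseteq[n]$ is \emph{admissible} if $i_{r+1}=i_r+1$ for all $r\in A$. It is an \emph{occurrence} of $(\pi,A)$ in $\sigma\in S_n$ if, moreover, $\sigma(i_1),\dots,\sigma(i_k)$ are in the same relative order as $\pi_1,\dots,\pi_k$.
\end{definition}

Cutting $[k]$ between $r$ and $r+1$ for each $r\in[k-1]\setminus A$ produces $j=k-|A|$ intervals, the \emph{blocks}. From now on the pattern is fixed, with $k\geq2$ (for $k=1$ the count is deterministic). We denote by $\cI$ the family of admissible subsets of $[n]$, and we set
\begin{align*}
p=\frac{1}{k!},\qquad c=\frac{1}{4^{j-1}(j-1)!}.
\end{align*}

\begin{lemma}\label{lemma_count}
	\begin{enumerate}
		\item[(a)] If the value of $i_r$ is prescribed for $t\geq0$ indices $r$ lying in different blocks, then at most $n^{j-t}$ sets $I\in\cI$ remain possible.
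		\item[(b)] If $n\geq4k$ and $1\leq a\leq n/2$, then at least $cn^{j-1}$ sets $I\in\cI$ have $i_1=a$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	An admissible set is determined by one position from each block, which gives (a). In (b), the space to the right of the first block is filled by interleaving the other $j-1$ blocks with $u=n-k-a+1\geq n/4$ unused positions. This can be done in $\binom{u+j-1}{j-1}\geq u^{j-1}/(j-1)!$ ways.
\end{proof}

\subsection{Representation of the pattern count}
Let $U_1,\dots,U_n$ be independent and uniform in $[0,1]$. They are almost surely distinct, and by symmetry their ranks form a uniform permutation of size $n$. The number of occurrences of $(\pi,A)$ in this permutation is
\begin{align*}
X=\sum_{I\in\cI}X_I,
\end{align*}
where $X_I$ is the indicator that $U_{i_1},\dots,U_{i_k}$ are ordered like $\pi_1,\dots,\pi_k$. Each $X_I$ has mean $p$ and depends only on $(U_i)_{i\in I}$.

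\subsection{Dependency graphs and Stein's equation}
\begin{definition}
	A graph on a finite set $V$ is a \emph{dependency graph} for random variables $(X_v)_{v\in V}$ if $(X_v)_{v\in V_1}$ and $(X_v)_{v\in V_2}$ are independent for all disjoint $V_1,V_2\subseteq V$ with no edge between them.
\end{definition}

The next fact is the starting point of Stein's method, see \cite[Lemma 2.4]{CGS}.

\begin{lemma}\label{lemma_Stein}
	For every continuous $h:\R\to[0,1]$, there is a continuously differentiable function $f$ with $|f|\leq2$ and $|f'|\leq2$ such that
	\begin{align}\label{eq_Stein}
	f'(w)-wf(w)=h(w)-\E[h(Z)]\quad\text{for all } w\in\R.
	\end{align}
\end{lemma}

\section{Central limit theorem}\label{sec_CLT}
Write $\overline{X}=(X-\E[X])/\sqrt{\Var(X)}$. The result to be proved is Theorem 3.1 of \cite{Hofer}.

\begin{theorem}\label{thm_CLT}
	For every vincular pattern $(\pi,A)$ of size at least $2$, there are constants $C$ and $n_0$ such that
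	\begin{align*}
	d_K(\overline{X},Z)\leq Cn^{-1/2}\quad\text{for all } n\geq n_0.
	\end{align*}
	In particular, $\overline{X}$ converges in distribution to $Z$.
\end{theorem}

\subsection{Reduction to the variance estimate}
Up to the value of the constant, the following bound is contained in \cite[Theorem 2.2]{Rinott}. A reader who is willing to quote it can skip Section \ref{sec_Rinott}.

\begin{theorem}\label{thm_Rinott}
	Let $S$ be a sum of $N$ random variables $(X_v)_{v\in V}$ with values in $[0,1]$, having a dependency graph of maximal degree at most $D-1$. If $s^2=\Var(S)>0$, then
	\begin{align*}
	d_K\Bigl(\frac{S-\E[S]}{s},Z\Bigr)\leq\frac{26ND^2}{s^3}.
	\end{align*}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_CLT}]
	Join two distinct sets of $\cI$ when they intersect. Since the $U_i$ are independent, this is a dependency graph for $(X_I)_{I\in\cI}$. By Lemma \ref{lemma_count}(a), it has $N\leq n^j$ vertices. A set meeting a given $I$ has one of its $k$ positions equal to one of the $k$ positions of $I$, so the same lemma allows us to take $D=k^2n^{j-1}$. Theorem \ref{thm_var} below gives $\Var(X)\geq c_0n^{2j-1}$ for $n\geq n_0$. Hence
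	\begin{equation*}
	d_K(\overline{X},Z)\leq\frac{26k^4n^{3j-2}}{c_0^{3/2}n^{3j-3/2}}=\frac{26k^4}{c_0^{3/2}}\,n^{-1/2}.\qedhere
	\end{equation*}
\end{proof}

\subsection{Proof of the normal approximation}\label{sec_Rinott}
We smooth the indicator of a half-line and bound the Kolmogorov distance in terms of itself. This is a standard device in Stein's method, in the tradition of \cite{Bolthausen}; see also \cite{ChenRoellin}.

\begin{proof}[Proof of Theorem \ref{thm_Rinott}]
	Write $u\sim v$ if $u$ and $v$ are equal or adjacent, and set
	\begin{align*}
	\xi_v=\frac{X_v-\E[X_v]}{s},\qquad W=\sum_v\xi_v,\qquad Y_v=\sum_{u\sim v}\xi_u,\qquad R=\sum_v\xi_vY_v.
	\end{align*}
	With $\delta=D/s$ and $K=ND/s^2$, we have $|Y_v|\leq\delta$ and $\sum_v|\xi_vY_v|\leq K$. Since $\xi_v$ is centred and independent of $W-Y_v$, we get $\E[R]=\E[W^2]=1$, and so $K\geq1$. Moreover, $R$ is a sum of at most $ND$ products $\xi_v\xi_u$ with $u\sim v$. Each is bounded by $s^{-2}$ and is correlated with at most $4D^2$ of these products. Therefore $\Var(R)\leq4ND^3/s^4=4K\delta^2$, and $\E|1-R|\leq2K\delta$.

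	Let $d=d_K(W,Z)$ and $\varepsilon=4K\delta$. For $z\in\R$, let $h=h_z$ be the continuous function equal to $1$ on $(-\infty,z]$, equal to $0$ on $[z+\varepsilon,\infty)$ and linear in between. The indicator of $(-\infty,z]$ lies between $h_{z-\varepsilon}$ and $h_z$, and the density of $Z$ is less than $1/2$, so
	\begin{align}\label{eq_smooth}
	d\leq\varepsilon+\sup_z\bigl|\E[h_z(W)]-\E[h_z(Z)]\bigr|.
	\end{align}
	Take $f$ from Lemma \ref{lemma_Stein}. By independence, $\E[Wf(W)]=\sum_v\E[\xi_v(f(W)-f(W-Y_v))]$, so that \eqref{eq_Stein} gives
	\begin{align}\label{eq_two}
	\E[h(W)]-\E[h(Z)]=\E[(1-R)f'(W)]+\E\Bigl[\sum_v\xi_vY_v\int_0^1\bigl(f'(W)-f'(W-tY_v)\bigr)\,\mathrm{d}t\Bigr].
	\end{align}
	The first term is at most $4K\delta=\varepsilon$ in absolute value. For the second, \eqref{eq_Stein} shows that for $|y|\leq\delta$,
	\begin{align*}
	|f'(w)-f'(w-y)|&\leq|w|\,|f(w)-f(w-y)|+|yf(w-y)|+|h(w)-h(w-y)|\\
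	&\leq2\delta|w|+2\delta+\frac{\delta}{\varepsilon}\,\I_{z-\delta<w\leq z+\varepsilon+\delta}.
	\end{align*}
	Now $\E|W|\leq1$, and $\P(z-\delta<W\leq z+\varepsilon+\delta)\leq2d+\varepsilon$ because this interval has length at most $2\varepsilon$. The second term of \eqref{eq_two} is thus bounded in absolute value by
	\begin{align*}
	K\Bigl(4\delta+\frac{\delta}{\varepsilon}(2d+\varepsilon)\Bigr)=\frac{5\varepsilon}{4}+\frac{d}{2}.
	\end{align*}
	By \eqref{eq_smooth}, $d\leq13\varepsilon/4+d/2$, that is, $d\leq26K\delta=26ND^2/s^3$.
\end{proof}

\section{Variance estimate}\label{sec_var}
It remains to prove the following lower bound. Nothing from Section \ref{sec_CLT} is used here.

\begin{theorem}\label{thm_var}
	For every vincular pattern of size at least $2$ with $j$ blocks, there are $c_0>0$ and $n_0$ such that $\Var(X)\geq c_0n^{2j-1}$ for all $n\geq n_0$.
\end{theorem}

Replacing every $U_i$ by $1-U_i$ reverses all order relations and preserves the joint law. We may therefore assume that $\pi_1>\pi_2$.

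\subsection{The effect of one run}
Let $L=2k/(pc)$. This is an integer, at least $2k$, that depends only on the pattern. Let $n\geq n_0=L^2$. A \emph{window} is a set $\Lambda=\{a+1,\dots,a+L\}$ of $L$ consecutive positions contained in $[1,n/L]$. To it we attach the event
\begin{align*}
E_\Lambda=\{U_{a+1}<U_{a+2}<\dots<U_{a+L}<p/2\}.
\end{align*}
Its probability $q=(p/2)^L/L!$ is positive and depends neither on $\Lambda$ nor on $n$.

\begin{lemma}\label{lemma_run}
	For every window $\Lambda$, we have $\E[X\mid E_\Lambda]-\E[X]\leq-n^{j-1}$.
\end{lemma}

\begin{proof}
	The left-hand side is the sum of $\E[X_I\mid E_\Lambda]-p$ over $I\in\cI$. Sets disjoint from $\Lambda$ contribute $0$, by independence. The other sets are of two kinds.

	\smallskip
	\emph{Sets that begin in $\Lambda$.} Let $i_1\in\Lambda$. On $E_\Lambda$, the equality $X_I=1$ requires $U_{i_2}<U_{i_1}<p/2$. If $i_2\in\Lambda$, this is impossible, as the run increases. If $i_2\notin\Lambda$, then $U_{i_2}$ is independent of $E_\Lambda$ and is less than $p/2$ with probability $p/2$. Either way, $\E[X_I\mid E_\Lambda]-p\leq-p/2$. By Lemma \ref{lemma_count}(b), there are at least $Lcn^{j-1}$ such sets. Together they contribute at most
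	\begin{align*}
	-\frac{p}{2}\,Lcn^{j-1}=-kn^{j-1}.
	\end{align*}

	\emph{Sets that begin before $\Lambda$ and meet it.} Each contributes at most $1$, so we only count them. Fix the least index $r\in\{2,\dots,k\}$ with $i_r\in\Lambda$. If $r-1$ and $r$ are in the same block, then $i_r=\min\Lambda$. If they are in different blocks, then the pair $(i_{r-1},i_r)$ takes at most $(n/L)\cdot L=n$ values. In both cases, Lemma \ref{lemma_count}(a) leaves at most $n^{j-1}$ sets. Summing over $r$, the contribution is at most $(k-1)n^{j-1}$.

	\smallskip
	Adding the two contributions proves the lemma.
\end{proof}

\subsection{Lower bound}
\begin{proof}[Proof of Theorem \ref{thm_var}]
	Choose $m=\lfloor n/L^2\rfloor\geq n/(2L^2)$ disjoint windows, and let $T=\sum_\Lambda\I_{E_\Lambda}$, the sum being over these windows. The events $E_\Lambda$ are independent, so $\Var(T)=mq(1-q)$. By Lemma \ref{lemma_run},
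	\begin{align*}
	\Cov(X,T)=\sum_\Lambda q\,\bigl(\E[X\mid E_\Lambda]-\E[X]\bigr)\leq-mq\,n^{j-1}.
	\end{align*}
	The Cauchy--Schwarz inequality now gives
	\begin{equation*}
	\Var(X)\geq\frac{\Cov(X,T)^2}{\Var(T)}\geq mq\,n^{2j-2}\geq\frac{q}{2L^2}\,n^{2j-1}.\qedhere
	\end{equation*}
\end{proof}

\begin{remark}
	The exponent $2j-1$ is the correct one. Only intersecting pairs of admissible sets contribute to the variance, and we saw that there are at most $k^2n^{2j-1}$ of them.
\end{remark}

\end{document}
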